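\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for NLS on the ball]{A short proof of well-posedness beyond the probabilistic scaling for NLS on the ball}
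\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq, Camps, Sun and Tzvetkov solved the radial cubic Schr\"odinger equation on the three-dimensional ball, almost surely and locally in time, for Gaussian data with coefficients $g_nn^{-\alpha}$ and $\alpha>17/18$. We give a short proof of their theorem, valid in the larger range $\alpha>11/12$. After a linear correction of the frequencies, the gauge that removes the resonant interactions has bounded variation with respect to the frequency. Abel summation then makes its dependence on the random data harmless, and one contraction argument replaces the random averaging operators, the induction on scales and the quintic estimates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study radial solutions of the defocusing cubic Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
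(i\partial_t+\Delta)u=|u|^2u,\qquad u|_{\R\times\partial\B}=0,
\end{equation}
where $\B\subset\R^3$ is a ball. Its critical Sobolev exponent is $1/2$, and its Gibbs measure lives just below this regularity.

The Gibbs dynamics on the two-dimensional disc were constructed by Tzvetkov \cite{Tzv08}. On $\B$, Bourgain and Bulut \cite{BB14} proved that the Galerkin approximations converge for all times, almost surely with respect to the Gibbs measure. Their estimates lose a logarithm, which becomes a power for rougher data. In fact the Gibbs regularity is also critical for the probabilistic scaling of Deng, Nahmod and Yue \cite{DNY24,DNY22}. Burq, Camps, Sun and Tzvetkov \cite{BCST26} showed that this threshold can nevertheless be crossed. The aim of this note is to give a short and self-contained proof of their result.

\subsection{Statement of the main result}
We take $\B$ of radius $\pi$. The functions
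\[
\mathbf e_n(x)=\frac{\sin(n|x|)}{\sqrt2\,\pi|x|},\qquad n\geq1,
\]
satisfy $-\Delta\mathbf e_n=n^2\mathbf e_n$ and form an orthonormal basis of $L^2_{\rm rad}(\B)$. We identify $u=\sum u_n\mathbf e_n$ with the sequence $(u_n)$, and write $\Pi_N$ for the projection on the modes $n\leq N$. For $\alpha\leq1$, let $\mu_\alpha$ be the law of
\[
\phi=\sum_{n\geq1}\frac{g_n}{n^\alpha}\,\mathbf e_n,
\]
where the $g_n$ are independent standard complex Gaussians. Almost surely, $\phi\in H^\sigma_{\rm rad}(\B)$ for all $\sigma<\alpha-\frac12$. As in \cite{BCST26}, we denote by
\[
u_N\in C(\R;H^2_{\rm rad}(\B)\cap H^1_0(\B))
\]
the global solution of \eqref{NLS} with the smooth datum $\phi^N:=\Pi_N\phi$; see \cite{Ant08,Tzv08} for the Cauchy theory of regular solutions.

\begin{theorem}\label{thm:main}
Let $\frac{11}{12}<\alpha\leq1$. For every $\phi$ in a measurable set $\Sigma_\alpha$ of full $\mu_\alpha$-measure, one can find $T>0$ and a solution $u$ of \eqref{NLS} on $[-T,T]$, with $u(0)=\phi$, such that the whole sequence $(u_N)_{N\geq1}$ satisfies
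\[
u_N\longrightarrow u\quad\text{in } C([-T,T];H^\sigma_{\rm rad}(\B))\quad\text{for all }\sigma<\alpha-\tfrac12 .
\]
\end{theorem}

The convergence also holds in $L^3([-T,T]\times\B)$. Hence $|u|^2u$ is integrable, and the equation holds both in the sense of distributions and when tested against each $\mathbf e_n$.

For $\alpha>17/18$, Theorem~\ref{thm:main} is \cite[Theorem~1.2]{BCST26}. The difficulty is that each mode of the solution rotates with a phase that depends on the solution, and thus on all the $g_n$. In \cite{BCST26} the resonant term is first converted into a quintic one. The solution is then built one dyadic scale at a time with the random averaging operators of \cite{DNY24}, so that the phases at each scale are independent of the Gaussians that they multiply. We show that this independence is not needed.

\subsection{Overview of the main ingredients}

\subsubsection{Structure of the nonlinearity}
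Fix $N$ and write $u_n(t)$ for the modes of $u_N$. Since $\sum n|u_n|\leq C\|u_N\|_{H^2}$, all the series in this subsection converge absolutely and locally uniformly in time (see Lemma~\ref{lem:gamma}). For $\vec n=(n_0,n_1,n_2,n_3)$ and $j\in\Z$, set
\[
\gamma_{\vec n}=\int_\B\mathbf e_{n_0}\mathbf e_{n_1}\mathbf e_{n_2}\mathbf e_{n_3}\dd x,
\qquad
J_j(k,l)=\frac1{2\pi^3}\int_0^\pi\cos(jr)\frac{\sin(kr)\sin(lr)}{r^2}\dd r,
\]
so that
\begin{equation}\label{eq:gJ}
\gamma_{nmkl}=J_{n-m}(k,l)-J_{n+m}(k,l).
\end{equation}
The mode $n_0$ of the nonlinearity is $\sum\gamma_{\vec n}u_{n_1}\ov{u_{n_2}}u_{n_3}$. We call $\vec n$ \emph{resonant} if $\{n_0,n_2\}=\{n_1,n_3\}$, and \emph{unpaired} if these two sets are disjoint. Let $\Gamma_{\vec n}=0$ for resonant $\vec n$, and otherwise
\[
\Gamma_{\vec n}=\gamma_{\vec n}-\one_{n_1=n_0}J_0(n_2,n_3)-\one_{n_3=n_0}J_0(n_2,n_1).
\]
With $\rho_{nm}:=(2-\one_{n=m})\gamma_{nnmm}\geq0$, the equation reads
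\begin{equation}\label{eq:modes}
i\dot u_n=\Big(n^2+\sum_m\rho_{nm}|u_m|^2+2\sum_{k\neq l}J_0(k,l)\ov{u_k}u_l\Big)u_n
+\sum_{n_1,n_2,n_3}\Gamma_{nn_1n_2n_3}u_{n_1}\ov{u_{n_2}}u_{n_3}.
\end{equation}
The expression in parentheses is real, and its last term does not depend on $n$.

\subsubsection{The gauge transform}
Define
\begin{equation}\label{eq:lambda}
\lambda^N_n=n^2+\sum_m\rho_{nm}|\phi^N_m|^2,\qquad
\Omega^N(\vec n)=\lambda^N_{n_0}-\lambda^N_{n_1}+\lambda^N_{n_2}-\lambda^N_{n_3},
\end{equation}
together with the real phases
\[
\theta_n(t)=\int_0^t\sum_m\rho_{nm}\big(|u_m|^2-|\phi_m^N|^2\big)\dd t',\qquad
\nu(t)=2\int_0^t\sum_{k\neq l}J_0(k,l)\ov{u_k}u_l\dd t' .
\]
We introduce new unknowns $f$ and $w$ by
\begin{equation}\label{eq:ansatz}
u_n=\e^{-i(t\lambda^N_n+\nu)}f_n,\qquad f_n=\e^{-i\theta_n}(\phi^N_n+w_n).
\end{equation}
Products of sequences are always taken mode by mode. Then \eqref{eq:modes} becomes
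\begin{equation}\label{eq:w}
\dot w=-i\e^{i\theta}\NN^N(f,f,f),\qquad w(0)=0,\qquad \dot\nu=\QQ^N(f),
\end{equation}
where
\begin{align*}
\NN^N(f^1,f^2,f^3)_{n_0}&=\sum_{n_1,n_2,n_3}\Gamma_{\vec n}\,\e^{it\Omega^N(\vec n)}f^1_{n_1}\ov{f^2_{n_2}}f^3_{n_3},\\
\QQ^N(f)&=2\sum_{k\neq l}J_0(k,l)\,\e^{it(\lambda^N_k-\lambda^N_l)}\ov{f_k}f_l .
\end{align*}
Since $|u_m|=|\phi^N_m+w_m|$, the phase $\theta$ is an explicit function of $w$. So the equation for $w$ is closed, and $\nu$ does not appear in it.

\subsubsection{Abel summation and quantitative statement}
The key observation is that $n\mapsto\rho_{nm}$ has total variation $O(m)$. As a result, if $w$ is bounded in $H^{2/3}$, then $a_n=\e^{-i\theta_n}$ has bounded variation in $n$, even though $\phi\notin H^{1/2}$. Let $\phi^{\geq k}=(\one_{n\geq k}\phi_n)_n$ be the \emph{tails} of $\phi$, and put $a_0=0$. Then
\begin{equation}\label{eq:abel}
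a(t)\phi=\sum_{k\geq1}\big(a_k(t)-a_{k-1}(t)\big)\,\phi^{\geq k}.
\end{equation}
The coefficients in \eqref{eq:abel} are summable scalars, and they factor out of $\NN^N$. Probabilistic estimates for the tails of $\phi$ therefore hold for all multipliers $a$ of bounded variation at once, however $a$ depends on $\phi$. This lets us solve \eqref{eq:w} by contraction, and gives the following more precise result.

\begin{theorem}[Quantitative statement]\label{thm:quan}
Let $\frac{11}{12}<\alpha\leq1$. In Theorem~\ref{thm:main} one can choose a measurable time $T=T(\phi)$ such that
\[
\mu_\alpha(T<\tau)\leq C\exp(-c\tau^{-c}),\qquad 0<\tau\leq1,
\]
with $C,c>0$ depending only on $\alpha$. Moreover, there are continuous real functions $\Theta_n$ such that
\[
u-\sum_{n\geq1}\e^{-i\Theta_n(t)}\phi_n\mathbf e_n\in C([-T,T];H^{2/3}_{\rm rad}(\B)).
\]
\end{theorem}

This is the counterpart of \cite[Theorem~1.3]{BCST26}. Our phases $\Theta_n$ come from \eqref{eq:ansatz} and are not the recursively defined phases of that theorem.

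\subsection{Further remarks}

\begin{remark}[Earlier work]
Several ingredients come from \cite{BCST26}: the splitting according to pairings, the correction of the dispersion relation (made there with $\mathbb E|\phi_m|^2$), the divisor bound for the corrected frequencies, and the modulation gain for partial pairings and for very low frequencies. Lemmas~\ref{lem:gamma}(2), \ref{lem:count} and~\ref{lem:mod} are variants of estimates in \cite{BB14,BCST26}, and we prove them in full. Frequencies depending on the datum go back to Takaoka and Tsutsumi \cite{TT04}. Mode-by-mode gauges for random data, including one built on the $|g_n|$, were used by Oh, Tzvetkov and Wang \cite{OTW20}. A scalar gauge followed by a fixed point for a smoother remainder is Bourgain's scheme \cite{Bou96}. Lemma~\ref{lem:tensor} is a form of the random tensor estimate of \cite{DNY22}. We derive it from the non-commutative Khintchine inequality, in the manner of \cite{HP93,Kan25} and \cite[Section~4]{BCST26}.
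\end{remark}

\begin{remark}[On the parameter $\alpha$]
If $w$ is measured in $H^s$, the terms with one random input require $s>\frac12+2(1-\alpha)$, and those with three require $s<1-4(1-\alpha)$. These conditions meet at $\alpha=\frac{11}{12}$ and $s=\frac23$. We do not reach the threshold $\frac34$ suggested in \cite{BCST26}.
\end{remark}

\begin{remark}[Galerkin approximations]
If the nonlinearity is replaced by $\Pi_N(|u_N|^2u_N)$, as in \cite{BB14}, the only change is a factor $\Pi_N$ in front of $\NN^N$. The proof is the same and gives the same limit.
\end{remark}

\subsection{Organization of the article}
Section~\ref{sec:setup} sets up the spaces, states the multilinear estimate (Proposition~\ref{prop:main}) and deduces both theorems from it. Section~\ref{sec:count} contains two deterministic lemmas, and Section~\ref{sec:prob} contains the probabilistic bound. They are combined in Section~\ref{sec:proof}. Two elementary computations are left to the appendix.

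\section{Functional setup, fixed point and proof of the main theorem}\label{sec:setup}

\subsection{Eigenfunction estimates}
The following lemma is proved in Appendix~\ref{app}. We set $\rho_{0m}=0$.

\begin{lemma}[Correlation bounds]\label{lem:gamma}\leavevmode
\begin{enumerate}
\item We have $|J_j(k,l)|\leq C\min(k,l)$. If $|j|\geq2(k+l)$, then $|J_j(k,l)|\leq Cj^{-2}$.
\item If $m_1\geq m_2\geq m_3\geq m_4$, then $|\gamma_{m_1m_2m_3m_4}|\leq Cm_4(m_2/m_1)^2$.
\item We have $|\rho_{nm}-\rho_{n-1,m}|\leq C\min(1,m/n)^2+Cm\one_{m\in\{n-1,n\}}$. In particular,
\begin{equation}\label{eq:BV}
\sum_{n\geq1}|\rho_{nm}-\rho_{n-1,m}|\leq Cm .
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{Notation and parameters}
Fix $\beta$ with $1-\alpha<\beta<\frac1{12}$, and set
\[
s=\frac23,\quad \eta=\frac16-2\beta,\quad \delta=\frac{\eta}{240},\quad
\vartheta=\frac\delta{10},\quad b=\frac12+\frac\vartheta4,\quad b'=(1-\vartheta)b .
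\]
Then $0<b'<\frac12<b<1$ and $b+b'<1$. Let
\[
R=1+\sup_n n^{1-\beta}|\phi_n| .
\]
Since $\alpha+\beta>1$, bounding the supremum by the $\ell^p$ norm for large $p$ gives $\|R\|_{L^p(\mu_\alpha)}\leq C\sqrt p$ for all $p\geq1$. We assume $R<\infty$ from now on.

The letter $C$ denotes constants that depend only on the fixed parameters and cutoffs and, where it appears, on a small $\eps>0$. \emph{We write $X\lesssim Y$ for $X\leq CR^CY$.} We allow $N=\infty$, with $\phi^\infty=\phi$. All estimates are uniform in $N$, and we often omit $N$ from $\lambda^N_n$ and $\Omega^N$.

Put $\kappa_n=\lambda_n-n^2\geq0$ and $\kappa_0=0$. Lemma~\ref{lem:gamma}(3) and $|\phi_m|\leq Rm^{\beta-1}$ give $|\kappa_n-\kappa_{n-1}|\lesssim n^{2\beta-1}$. Summing, we get
\begin{equation}\label{eq:gap}
|\kappa_k-\kappa_l|\lesssim|k^{2\beta}-l^{2\beta}|\leq|k^2-l^2|^\beta,
\qquad
\la k^2-l^2\ra\lesssim\la\lambda_k-\lambda_l\ra\lesssim\la k^2-l^2\ra .
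\end{equation}
In particular, any unit interval contains $\lambda_n$ for $\lesssim1$ values of $n$, so that
\begin{equation}\label{eq:sep}
\sup_{\tau\in\R}\sum_n\la\tau-\lambda_n\ra^{-2b}\lesssim1 .
\end{equation}
Since $\rho_{nm}\leq Cn$, we also have
\begin{equation}\label{eq:lambdaN}
|\lambda_n^N-\lambda_n^\infty|\lesssim nN^{2\beta-1}\leq nN^{-1/2}.
\end{equation}

For dyadic $M\geq1$, the notation $n\sim M$ means $M/2<n\leq M$, and $\mathbf P_M$ is the projection on these modes. We fix real cutoffs $\chi,\tilde\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$ and $\tilde\chi\chi=\chi$. Finally, $\widehat F(\tau)=\int\e^{-it\tau}F(t)\dd t$.

\subsection{Functional spaces}
The linear evolution has already been removed in \eqref{eq:ansatz}, so our norms do not involve $\lambda_n$:
\[
\|y\|_{h^\sigma}^2=\sum_nn^{2\sigma}|y_n|^2,\qquad
\|w\|_{X^{\sigma,r}}^2=\sum_nn^{2\sigma}\|w_n\|_{H^r(\R)}^2 .
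\]
Recall that $H^b(\R)$ is an algebra, and that by Cauchy--Schwarz
\begin{equation}\label{eq:L1}
\|w_n\|_{L^\infty}\leq C\|w_n\|_{H^b},\qquad
\int\|\widehat w(\tau)\|_{h^\sigma}\dd\tau\leq C\|w\|_{X^{\sigma,b}} .
\end{equation}
For $0\leq S\leq1$, the Duhamel operator $\mathcal I_SF=\chi(t)\int_0^t\one_{[-S,S]}F\dd t'$ obeys the standard bound (see Appendix~\ref{app})
\begin{equation}\label{eq:duhamel}
\|\mathcal I_SF\|_{H^b}\leq CS^{1-b-b'}\|F\|_{H^{-b'}} .
\end{equation}

The gauge will belong to the space $\A$ of sequences $a=(a_n(t))_{n\geq1}$ of $C^1$ functions with
\[
\|a\|_\A=\sum_{n\geq1}\|a_n-a_{n-1}\|_{C^1}<\infty,
\]
where $a_0=0$ and $\|F\|_{C^1}=\|F\|_{L^\infty(\R)}+\|F'\|_{L^\infty(\R)}$. We have $\sup_n\|a_n\|_{C^1}\leq\|a\|_\A$, and therefore $\|a\tilde a\|_\A\leq2\|a\|_\A\|\tilde a\|_\A$. Thus $\A$ is a unital Banach algebra, and the exponential is Lipschitz on its bounded sets. Multiplication by a function of finite $C^1$ norm is bounded on $H^r(\R)$ for $|r|\leq1$, so
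\begin{equation}\label{eq:act}
\|aw\|_{X^{\sigma,r}}\leq C\|a\|_\A\|w\|_{X^{\sigma,r}},\qquad |r|\leq1 .
\end{equation}

The inputs of the nonlinearity are measured in the norm
\[
\|f\|_Y=\inf\big\{\|a\|_\A+\|w\|_{X^{s,b}}:\ f=a\phi+w\big\}.
\]
The algebra $\A$ acts boundedly on $Y$, and $\|\phi^N\|_Y\leq\|(\one_{n\leq N})_n\|_\A\leq2$. From $\|\mathbf P_M\phi\|_{\ell^2}\lesssim M^{\beta-\frac12}$ we obtain
\begin{equation}\label{eq:Y}
\|\tilde\chi\,\mathbf P_Mf\|_{X^{0,b}}\lesssim M^{\beta-\frac12}\|f\|_Y .
\end{equation}

\subsection{The main estimate}
For dyadic $\vec K=(K_0,K_1,K_2,K_3)$, let $\NN^N_{\vec K}$ be the part of $\chi\NN^N$ in which $n_j\sim K_j$ for $0\leq j\leq3$. We always write $K=\max_jK_j$, and $L_1\geq L_2\geq L_3$ for the three input scales $K_1,K_2,K_3$ in decreasing order. Similarly, $\QQ^N_{K_1,K_2}$ is the part of $\chi\QQ^N$ in which $k\sim K_1$ and $l\sim K_2$.

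\begin{proposition}[Multilinear estimate]\label{prop:main}
There is a measurable function $Z=Z(\phi)\geq R$, with $\|Z\|_{L^p(\mu_\alpha)}\leq Cp^C$ for all $p\geq1$, such that the following holds whenever $Z<\infty$. For all $N\leq\infty$, all dyadic scales and all inputs in $Y$,
\begin{align}
\|\NN^N_{\vec K}(f^1,f^2,f^3)\|_{X^{s,-b'}}&\lesssim ZK^{-\delta}\prod_{j=1}^3\|f^j\|_Y,\label{eq:N}\\
\|\QQ^N_{K_1,K_2}(f)\|_{H^{-b'}}&\lesssim\max(K_1,K_2)^{-\delta}\|f\|_Y^2 .\label{eq:Q}
\end{align}
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:quan} assuming the multilinear estimate}
Let $\Sigma_\alpha$ be the set of $\phi\in\bigcap_{\sigma<\alpha-1/2}h^\sigma$ with $Z<\infty$. It has full measure. Fix $\phi\in\Sigma_\alpha$.

\smallskip\noindent\textbf{Step 1: the fixed point.}
Let $\mathfrak B$ be the closed ball of radius $1/R$ in $X^{s,b}$. For $w\in\mathfrak B$ and $N\leq\infty$, put
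\begin{gather*}
\theta^N_n[w]=\chi(t)\int_0^t\sum_m\rho_{nm}\big(|\phi^N_m+w_m|^2-|\phi^N_m|^2\big)\dd t',
\qquad f^N[w]=\e^{-i\theta^N[w]}(\phi^N+w),\\
F^N[w]=-i\e^{i\theta^N[w]}\sum_{\vec K}\NN^N_{\vec K}\big(f^N[w],f^N[w],f^N[w]\big).
\end{gather*}
We have $\|\phi\|_{h^{1-s}}\leq CR$ because $s>\frac12+\beta$. Hence \eqref{eq:BV}, \eqref{eq:L1} and Cauchy--Schwarz give, for $w,\tilde w\in\mathfrak B$,
\begin{equation}\label{eq:theta}
\begin{aligned}
\|\theta^N[w]-\theta^N[\tilde w]\|_\A
&\leq C\sum_mm\big(|\phi_m|+\|w_m\|_{L^\infty}+\|\tilde w_m\|_{L^\infty}\big)\|w_m-\tilde w_m\|_{L^\infty}\\
&\leq CR\|w-\tilde w\|_{X^{s,b}} .
\end{aligned}
\end{equation}
Since $\theta^N[0]=0$, we have $\|\theta^N[w]\|_\A\leq C$ on $\mathfrak B$. So the maps $\e^{\pm i\theta^N}:\mathfrak B\to\A$ and $f^N:\mathfrak B\to Y$ are bounded by $C$ and are $CR$-Lipschitz. By \eqref{eq:N} and \eqref{eq:act}, the map $F^N:\mathfrak B\to X^{s,-b'}$ is bounded and Lipschitz with constants $\lesssim Z$.

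Choose $T=(C_0Z)^{-C_0}$ with $C_0$ a large constant. By \eqref{eq:duhamel}, for all $S\leq T$ and $N\leq\infty$,
\begin{equation}\label{eq:contr}
\mathcal I_SF^N\ \text{ maps $\mathfrak B$ into $\tfrac12\mathfrak B$ and is $\tfrac12$-Lipschitz.}
\end{equation}
Let $w^N\in\mathfrak B$ be the unique fixed point of $\mathcal I_TF^N$, and set
\[
\nu^N=\mathcal I_T\sum_{K_1,K_2}\QQ^N_{K_1,K_2}\big(f^N[w^N]\big),\qquad
\Theta^N_n=t\lambda^N_n+\nu^N+\theta^N_n[w^N].
\]

\smallskip\noindent\textbf{Step 2: identification of $u_N$.}
Let $N<\infty$, and define $w$ from $u_N$ by \eqref{eq:ansatz}. Then
\[
|\dot w_n|\leq\big|(|u_N|^2u_N)_n\big|+\Big(C\sum_mm|u_m|^2+|\dot\nu|\Big)|u_n|,
\]
so $\dot w$ is locally bounded in $h^1$. Hence $w_S:=\mathcal I_S\dot w$ is a continuous function of $S\in[0,T]$ with values in $X^{s,b}$. It vanishes for $S=0$, and it equals $w$ on $[-S,S]$.

Suppose that $w_S\in\mathfrak B$. By \eqref{eq:w}, we have $F^N[w_S]=\dot w$ on $[-S,S]$. Thus $w_S=\mathcal I_SF^N[w_S]$, and $w_S\in\frac12\mathfrak B$ by \eqref{eq:contr}. By continuity, $w_S$ stays in $\mathfrak B$ up to $S=T$, and therefore $w_T=w^N$. We conclude that
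\begin{equation}\label{eq:uN}
u_N(t)=\sum_n\e^{-i\Theta_n^N(t)}\big(\phi_n^N+w_n^N(t)\big)\mathbf e_n,\qquad|t|\leq T .
\end{equation}
We define $u$ by the same formula with $N=\infty$.

\smallskip\noindent\textbf{Step 3: convergence.}
Suppose that $v^N\to v$ in $\mathfrak B$. We have
\[
|\theta_n^N[v]-\theta_n^\infty[v]|\leq C\sum_{m>N}m|\phi_m|\|v_m\|_{L^\infty}\longrightarrow0 .
\]
Together with \eqref{eq:theta}, this shows that for each $n$ the functions $\theta^N_n[v^N]$ and $f^N_n[v^N]$ converge uniformly to $\theta_n^\infty[v]$ and $f_n^\infty[v]$. Also $\lambda_n^N\to\lambda_n^\infty$. Each dyadic block involves finitely many modes, so it converges in $L^2_t$. By Proposition~\ref{prop:main} and dominated convergence, the sums of the blocks converge as well. Thus $F^N[v^N]\to F^\infty[v]$ in $X^{s,-b'}$, and the corresponding sum for $\QQ^N$ converges in $H^{-b'}$.

Applying this to the constant sequence $w^\infty$ and using \eqref{eq:contr}, we get
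\[
\|w^N-w^\infty\|_{X^{s,b}}\leq2\big\|\mathcal I_T\big(F^N[w^\infty]-F^\infty[w^\infty]\big)\big\|_{X^{s,b}}\longrightarrow0 .
\]
Applying it next to $v^N=w^N$, we find that $\Theta_n^N\to\Theta_n^\infty$ uniformly on $[-T,T]$. So each mode of $u_N$ converges uniformly to that of $u$. For $\sigma<\alpha-\frac12$, formula \eqref{eq:uN} gives
\[
\|(1-\Pi_M)u_N(t)\|_{h^\sigma}\leq\|(1-\Pi_M)\phi\|_{h^\sigma}+CM^{\sigma-s}
\]
uniformly in $N$ and $|t|\leq T$. Hence $u_N\to u$ in $C([-T,T];h^\sigma)$.

\smallskip\noindent\textbf{Step 4: the limit solves the equation.}
For $n\sim M$ we have $|\mathbf e_n(x)|\leq E_M(x):=\min(M,|x|^{-1})$. Let $f=f^N[w^N]$. On $[-T,T]$, the function $\e^{i\nu^N}\mathbf P_Mu_N(\cdot,x)$ agrees with the function whose Fourier transform is $\sum_{n\sim M}\mathbf e_n(x)\widehat{\tilde\chi f_n}(\tau+\lambda_n)$. By Cauchy--Schwarz, \eqref{eq:sep} and \eqref{eq:Y}, its $L^2_t$ norm is $\lesssim E_M(x)M^{\beta-\frac12}$. By \eqref{eq:L1} and \eqref{eq:Y}, its $L^\infty_t$ norm is $\lesssim E_M(x)M^\beta$. Therefore
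\[
\|\mathbf P_Mu_N\|_{L^3([-T,T]\times\B)}\lesssim M^{\beta-\frac13}\|E_M\|_{L^3(\B)}\lesssim M^{\beta-\frac13}(\log2M)^{\frac13},
\]
which is summable in $M$. With the convergence of each mode, this gives $u_N\to u$ in $L^3$. Thus $|u_N|^2u_N\to|u|^2u$ in $L^1$, and we may pass to the limit in \eqref{NLS}. This proves Theorem~\ref{thm:main}.

The decomposition in Theorem~\ref{thm:quan} is \eqref{eq:uN} with $N=\infty$. Finally, $\|T^{-1}\|_{L^p(\mu_\alpha)}\leq Cp^C$ implies $\mu_\alpha(T<\tau)\leq(Cp^C\tau)^p$. For small $\tau$, we choose $p$ so that $Cp^C\tau=\e^{-1}$, and the tail bound follows.\qed

\section{Counting and modulation estimates}\label{sec:count}

In this section $\omega_{kl}$ stands either for $\lambda_k+\lambda_l$ or for $\lambda_k-\lambda_l$. In the second case, all sums are restricted to $k\neq l$.

\begin{lemma}[Divisor bound]\label{lem:count}
For $1\leq L\leq M$, $\tau\in\R$ and $\eps>0$,
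\[
\sum_{k\leq M,\ l\leq L}\la\omega_{kl}-\tau\ra^{-2b}\lesssim M^\eps L^{2\beta}.
\]
\end{lemma}

\begin{proof}
Since $2b>1$, it is enough to count the pairs with $|\omega_{kl}-\tau|\leq1$. If $(k,l)$ and $(k',l')$ are two such pairs, then $|\lambda_k-\lambda_{k'}|\leq2+|\lambda_l-\lambda_{l'}|\lesssim L^2$. By \eqref{eq:gap} we get first $|k^2-k'^2|\lesssim L^2$, and then
\[
|\kappa_k-\kappa_{k'}|+|\kappa_l-\kappa_{l'}|\lesssim L^{2\beta}.
\]
So the integer $k^2\pm l^2$ takes $\lesssim L^{2\beta}$ values. Each value is nonzero and at most $2M^2$ in modulus. By the divisor bound in $\Z$ or in $\Z[i]$, it has at most $CM^\eps$ representations.
\end{proof}

\begin{lemma}[Modulation gain]\label{lem:mod}
Let $M_1,M_2$ be dyadic and $M=\max(M_1,M_2)$. For $\eps>0$,
\[
\sum_{k\sim M_1,\ l\sim M_2}\Big|\int\e^{it\omega_{kl}}f_k(t)\tilde f_l(t)\psi(t)\dd t\Big|
\lesssim M^{\beta-\frac12+\eps}\|f\|_{X^{0,b}}\|\tilde f\|_{X^{0,b}}\|\psi\|_{H^b}.
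\]
\end{lemma}

\begin{proof}
Normalize the three norms to $1$. Let $F_k$, $G_l$ and $H$ be the moduli of the Fourier transforms of $f_k$, $\tilde f_l$ and $\psi$, multiplied by $\la\tau\ra^b$. The sum is at most
\[
C\sum_{k,l}\int_{\tau_1+\tau_2+\tau_3=-\omega_{kl}}
\frac{F_k(\tau_1)G_l(\tau_2)H(\tau_3)}{\la\tau_1\ra^b\la\tau_2\ra^b\la\tau_3\ra^b}.
\]
By \eqref{eq:gap} and $\lambda_n\geq n^2$, we have $\max_j\la\tau_j\ra\gtrsim\la\omega_{kl}\ra\gtrsim M\la k-l\ra$. We shall also use $\la\cdot\ra^{-2b}*\la\cdot\ra^{-2b}\leq C\la\cdot\ra^{-2b}$.

In the region where $|\tau_3|$ is largest, apply Cauchy--Schwarz with $F_kG_l$ as one factor. By Lemma~\ref{lem:count}, the contribution is
\[
\lesssim M^{-b}\Big(\int H(\tau_3)^2\sum_{k,l}\la\tau_3+\omega_{kl}\ra^{-2b}\dd\tau_3\Big)^{\frac12}\lesssim M^{-b+\beta+\eps}.
\]
In the region where $|\tau_1|$ is largest, take $G_lH\la\tau_1\ra^{-b}$ as one factor. By \eqref{eq:sep}, the contribution is
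\[
\lesssim\Big(\sum_{k,l}\frac{\|G_l\|_{L^2}^2}{(M\la k-l\ra)^{2b}}\Big)^{\frac12}
\Big(\sum_k\int F_k(\tau_1)^2\sum_l\la\tau_1+\omega_{kl}\ra^{-2b}\dd\tau_1\Big)^{\frac12}\lesssim M^{-b}.
\]
The region where $|\tau_2|$ is largest is symmetric.
\end{proof}

\section{Probabilistic bounds for unpaired interactions}\label{sec:prob}

Write $\phi_n=|\phi_n|\zeta_n$. The $\zeta_n$ are independent and uniform on the unit circle, and they are independent of the moduli. Since $R$ and all the $\lambda_n^N$ depend only on the moduli, we freeze the moduli and denote by $L^p_\zeta$ the norm with respect to $\zeta$ alone.

\subsection{Moment bounds}
We use the non-commutative Khintchine inequality in the following form \cite[Theorem~1.5]{Tro12}. Let $M_n$ be finitely many $d_1\times d_2$ matrices and let $\epsilon_n$ be independent random signs. Then, for the operator norm,
\[
\mathbb P\Big(\Big\|\sum\epsilon_nM_n\Big\|\geq x\Big)\leq(d_1+d_2)\e^{-x^2/2V^2},
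\qquad V^2=\max\Big(\Big\|\sum M_nM_n^*\Big\|,\Big\|\sum M_n^*M_n\Big\|\Big).
\]
The sequences $(\zeta_n)$ and $(\epsilon_n\zeta_n)$ have the same law, so integration in $x$ gives
\begin{equation}\label{eq:NCK}
\Big\|\,\Big\|\sum\zeta_nM_n\Big\|\,\Big\|_{L^p_\zeta}\leq C\sqrt p\,(d_1+d_2)^{1/p}\,V,\qquad p\geq1 .
\end{equation}
Note that $V$ is the larger of the norms of the two matrices obtained from $(M_n)$ by adjoining $n$ to the column index or to the row index.

Let $\hh(\vec n)$ be an array and $B\subset\{1,2,3\}$. We denote by $\|\hh\|_B$ the operator norm of the matrix $|\hh(\vec n)|$ whose rows are indexed by $n_0$ and $(n_j)_{j\in B}$, and whose columns are indexed by the other $n_j$. Deleting entries of $\hh$ does not increase these norms.

\begin{lemma}\label{lem:tensor}
Let $\hh$ be a deterministic array on $\{1,\dots,K\}^4$ that vanishes when $n_2\in\{n_1,n_3\}$. For $A\subset\{1,2,3\}$, let
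\[
G=\sum_{(n_j)_{j\in A}}\hh(\vec n)\prod_{j\in A}\zeta^{(j)}_{n_j},
\qquad\zeta^{(1)}=\zeta^{(3)}=\zeta,\quad\zeta^{(2)}=\ov\zeta,
\]
viewed as a matrix with rows indexed by $n_0$ and columns by $(n_j)_{j\in\{1,2,3\}\setminus A}$. Then
\[
\big\|\,\|G\|\,\big\|_{L^p_\zeta}\leq Cp^{3/2}K^{12/p}\max_{B\subset A}\|\hh\|_B,\qquad p\geq1.
\]
\end{lemma}

\begin{proof}
Suppose first that the indices $n_j$, $j\in A$, range over disjoint sets. The corresponding families of random variables are then independent. We apply \eqref{eq:NCK} to one family at a time, conditionally on the others, and bound each maximum by a sum. Each step adjoins one index to the rows or to the columns, and costs a factor $C\sqrt p\,K^{4/p}$. This proves the bound in this case.

In general, colour the integers independently and uniformly with the colours $1,2,3$. Keep only those $\vec n$ for which $n_j$ has colour $j$ for every $j\in A$. If the $n_j$, $j\in A$, are distinct, then $\vec n$ is kept with probability $3^{-|A|}$; otherwise it is never kept. So the part of $G$ with distinct indices is $3^{|A|}$ times an average of matrices of the kind just treated, and it obeys the same bound.

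A remaining part occurs only if $1,3\in A$, and it has $n_1=n_3\neq n_2$. We regard $(n_1,n_3)$ as a single index carrying the variable $\zeta_{n_1}^2$, which is again uniform on the circle, and repeat the argument. This produces the norms $\|\hh\|_B$ in which $B$ contains both or neither of $1$ and $3$.
\end{proof}

\subsection{The unpaired interaction}
Let $U_{\vec K}$ be the set of unpaired $\vec n$ with $n_j\sim K_j$ for all $j$. Call a sequence \emph{admissible} if it is either a tail $\phi^{\geq k}$ or an element of the unit ball of $h^s$. Define
\begin{equation}\label{eq:SK}
S_{\vec K}=\sup\Big\|\sum_{n_1,n_2,n_3}\one_{U_{\vec K}}(\vec n)\,\gamma_{\vec n}\,
\widehat\chi\big(\tau-\Omega^N(\vec n)\big)\,y^1_{n_1}\ov{y^2_{n_2}}y^3_{n_3}\Big\|_{h^s_{n_0}},
\end{equation}
where the supremum is over $N\leq\infty$, $\tau\in\R$ and admissible $y^1,y^2,y^3$. By continuity it can be taken over a countable set, so $S_{\vec K}$ is measurable.

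\begin{proposition}\label{prop:prob}
The random variable
\[
Z=R+\sum_{\vec K}K^{-2\delta}L_2^{\eta}\,S_{\vec K}
\]
satisfies $\|Z\|_{L^p(\mu_\alpha)}\leq Cp^C$ for all $p\geq1$.
\end{proposition}

\begin{proof}
Fix $\vec K$, $N$ and $\tau$. Fix also the set $A\subset\{1,2,3\}$ of those $j$ for which $y^j$ is a tail $\phi^{\geq k_j}$, and the integers $k_j$. Let $A^c=\{1,2,3\}\setminus A$ and
\[
\hh(\vec n)=n_0^s\,\one_{U_{\vec K}}(\vec n)\,\gamma_{\vec n}\,\widehat\chi(\tau-\Omega(\vec n))
\prod_{j\in A}\one_{n_j\geq k_j}|\phi_{n_j}|\prod_{j\in A^c}n_j^{-s}.
\]
If $A\neq\varnothing$, the norm in \eqref{eq:SK} is at most $\|G\|$, with $G$ as in Lemma~\ref{lem:tensor}, whatever the inputs $y^j$ with $j\in A^c$. If $A=\varnothing$, it is at most $\|\hh\|_{\{3\}}$ by duality. So we have to bound $\|\hh\|_B$ when
\begin{equation}\label{eq:AB}
B\subset A\neq\varnothing\qquad\text{or}\qquad(A,B)=(\varnothing,\{3\}).
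\end{equation}
Lemma~\ref{lem:count} covers both signs, so it does not matter in Steps~1 and~2 which input is conjugated. In those steps and in \eqref{eq:AB}, we number the inputs so that $K_j=L_j$ for $j=1,2,3$.

\smallskip\noindent\emph{Step 1: Schur's test.}
Lemma~\ref{lem:gamma}(2) gives
\begin{equation}\label{eq:gblock}
|\gamma_{\vec n}|\leq CL_1L_3/K\qquad\text{when $n_j\sim K_j$ for all $j$}.
\end{equation}
Since $K_0^sL_1/K\leq L_1^s$, it follows that
\[
|\hh|\lesssim W\,\one_{U_{\vec K}}|\widehat\chi(\tau-\Omega)|,
\qquad W=L_1^sL_3\prod_{j\in A}L_j^{\beta-1}\prod_{j\in A^c}L_j^{-s}.
\]
Let $0\leq j_1<\dots<j_r\leq3$, and sum $\one_{U_{\vec K}}|\widehat\chi(\tau-\Omega)|$ over $n_{j_1},\dots,n_{j_r}$ with the other indices fixed. If $r\leq1$, the result is $\lesssim1$ by \eqref{eq:sep}. If $r\geq2$, it is
\[
\lesssim K^\eps L_{j_2}^{2\beta}\prod_{3\leq i\leq r}L_{j_i},
\]
by Lemma~\ref{lem:count} applied to $(n_{j_1},n_{j_2})$. The lemma applies because, on $U_{\vec K}$, two indices with opposite signs in $\Omega$ are distinct. Schur's test now yields $\|\hh\|_B\lesssim K^\eps WQ_B$, where
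\[
\begin{array}{c|cccccc}
B&\varnothing,\ \{2,3\}&\{2\},\ \{3\}&\{1\}&\{1,2\}&\{1,3\}&\{1,2,3\}\\ \hline
\rule{0pt}{14pt}Q_B&L_2^\beta L_3^{1/2}&L_2^\beta L_3^\beta&L_1^\beta L_3^\beta&L_1^\beta L_2^{1/2}&L_1^\beta L_3^{1/2}&L_1^\beta(L_2L_3)^{1/2}
\end{array}
\]

\smallskip\noindent\emph{Step 2: the exponents.}
We claim that $WQ_B\leq L_2^{-\eta}$ under \eqref{eq:AB}. Write $WQ_B=L_1^{e_1}L_2^{e_2}L_3^{e_3}$. The factor $L_3$ in $W$ ensures that $e_3\geq0$. If $1\notin A$, then $1\notin B$ and $e_1=0$. If $1\in A$, then $e_1\leq s+2\beta-1<0$. In both cases $WQ_B\leq L_2^{e_1+e_2+e_3}$. The total degrees are bounded as follows:
\[
\begin{array}{c|cccc}
|A|&0&1&2&3\\ \hline
\rule{0pt}{13pt}\deg W&-\frac13&-\frac23+\beta&-1+2\beta&-\frac43+3\beta\\[3pt]
\deg Q_B\leq&2\beta&\frac12+\beta&\frac12+\beta&1+\beta\\[3pt]
e_1+e_2+e_3\leq&-\frac13+2\beta&-\frac16+2\beta&-\frac12+3\beta&-\frac13+4\beta
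\end{array}
\]
Since $\beta<\frac1{12}$, each entry of the last row is at most $-\eta$. This proves the claim.

\smallskip\noindent\emph{Step 3: uniformity in the parameters.}
The parameters $N$ and $\tau$ enter \eqref{eq:SK} only through the factor $\widehat\chi(\tau-\Omega^N)$. There are at most $K^4$ terms. So if this factor is changed by $\lesssim K^{-4}$, the norm changes by $\lesssim W\leq L_2^{-\eta}$.

By \eqref{eq:lambdaN}, we may therefore replace any $N>K^{10}$ by $\infty$. Since $|\Omega^N|\lesssim K^2$ and $\widehat\chi$ is a Schwartz function, we may also restrict to $\tau\in K^{-4}\Z$ with $|\tau|\lesssim K^2$. Finally, only the values $k_j\leq K$ matter. This leaves $\lesssim K^{19}$ choices of $(N,\tau,A,(k_j))$. Bounding their maximum by the $\ell^p$ sum and using Lemma~\ref{lem:tensor}, we obtain
\[
\|S_{\vec K}\|_{L^p_\zeta}\lesssim p^{3/2}K^{\eps+31/p}L_2^{-\eta},
\]
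with an implicit constant independent of $p$. For $\eps=\delta/2$ and $p\geq62/\delta$ we can sum in $\vec K$, and get $\|Z\|_{L^p_\zeta}\leq CR^Cp^{3/2}$. We conclude by integrating over the moduli, using the moment bound for $R$. Smaller values of $p$ follow from H\"older's inequality.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

We take $Z$ from Proposition~\ref{prop:prob} and normalize all inputs in $Y$.

\subsection{The cubic term}
By \eqref{eq:Y}, every mode of every input is $\lesssim1$ on the support of $\chi$. Also $|\Gamma_{\vec n}|\leq CK$. This gives the trivial bound $\|\NN^N_{\vec K}\|_{X^{s,0}}\lesssim K^6$. It then suffices to prove
\begin{equation}\label{eq:goal}
\|\NN^N_{\vec K}(f^1,f^2,f^3)\|_{X^{s,-b}}\lesssim ZK^{-2\delta}.
\end{equation}
Indeed, $b'=(1-\vartheta)b$ and $6\vartheta-2\delta(1-\vartheta)\leq-\delta$, so \eqref{eq:N} follows by interpolation.

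By duality, \eqref{eq:goal} is a bound on
\[
\sum_{\vec n:\ n_j\sim K_j}\Gamma_{\vec n}\int\chi(t)\,\e^{it\Omega(\vec n)}\,\ov{v_{n_0}}f^1_{n_1}\ov{f^2_{n_2}}f^3_{n_3}\dd t,
\qquad\|v\|_{X^{-s,b}}\leq1 .
\]
Here we may replace $f^j$ by $\tilde\chi f^j$. By \eqref{eq:Y}, we then have
\[
\|\mathbf P_{K_0}v\|_{X^{0,b}}\leq K_0^s,\qquad\|\mathbf P_{K_j}f^j\|_{X^{0,b}}\lesssim K_j^{\beta-\frac12}.
\]
Resonant $\vec n$ do not contribute, and we split the others into four cases. In the first three, we bound the sum of the absolute values of the terms. Note that $s+4\beta-1=-2\eta$.

\smallskip\noindent\textbf{Case 1: $n_0\in\{n_1,n_3\}$.}
By symmetry assume $n_0=n_1$, so that $n_2\neq n_3$. Let $M=\max(K_2,K_3)$. We claim that $|\Gamma_{\vec n}|\leq CK_2K_3/K$. If $n_0<n_2+n_3$, then $K\leq CM$, and the claim follows from $|\Gamma_{\vec n}|\leq C\min(K_2,K_3)$. Otherwise $n_3\neq n_0$, and \eqref{eq:gJ} gives $\Gamma_{\vec n}=-J_{2n_0}(n_2,n_3)$, which is $O(K^{-2})$ by Lemma~\ref{lem:gamma}(1). This cancellation is the purpose of the scalar gauge $\nu$.

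Apply Lemma~\ref{lem:mod} to the pair $(n_2,n_3)$ with $\psi=\chi\ov{v_{n_0}}f^1_{n_0}$, and sum in $n_0$ by Cauchy--Schwarz. The contribution is
\[
\lesssim\frac{K_2K_3}{K}\,M^{\beta-\frac12+\eps}(K_2K_3)^{\beta-\frac12}K_0^{s+\beta-\frac12}
\leq K^{s+\beta-\frac32}M^{\frac12+3\beta+\eps}\leq K^{-2\eta+\eps}.
\]
In the remaining cases $\Gamma_{\vec n}=\gamma_{\vec n}$, and \eqref{eq:gblock} applies.

\smallskip\noindent\textbf{Case 2: $n_0\notin\{n_1,n_3\}$ and $n_2\in\{n_1,n_3\}$.}
By symmetry assume $n_2=n_3$. Apply Lemma~\ref{lem:mod} to the pair $(n_0,n_1)$ with $\psi=\chi\ov{f^2_{n_2}}f^3_{n_2}$, and sum in $n_2$ by Cauchy--Schwarz. The contribution is
\[
\lesssim\frac{L_1L_3}{K}\,K_0^{s+\beta-\frac12+\eps}(L_1L_2L_3)^{\beta-\frac12}
\leq K^{s+\beta-\frac32+\eps}L_1^{\frac12+\beta}L_3^{2\beta}\leq K^{-2\eta+\eps}.
\]

\smallskip\noindent\textbf{Case 3: $\vec n$ is unpaired and $L_2\leq K^{1/60}$.}
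Choose $j\in\{1,2,3\}$ with $K_j=L_1$, and fix the other two input indices. There are at most $L_2^2$ ways to do so. Then $\Omega=\lambda_{n_0}\pm\lambda_{n_j}+\xi$ with $\xi$ fixed and $|\xi|\lesssim L_2^2$, and $n_0\neq n_j$ if the sign is negative. Let $\psi$ be the product of $\chi\e^{it\xi}$ with the two fixed modes, so that $\|\psi\|_{H^b}\lesssim L_2^2$. Since $\max(K_0,K_j)=K$, Lemma~\ref{lem:mod} bounds the contribution by
\[
\lesssim\frac{L_1L_3}{K}\,L_2^4\,K^{\beta-\frac12+\eps}K_0^sL_1^{\beta-\frac12}
\leq L_2^5K^{s+2\beta-1+\eps}\leq K^{-\frac1{12}+\eps}.
\]

\smallskip\noindent\textbf{Case 4: $\vec n$ is unpaired and $L_2>K^{1/60}$.}
Each input has the form $\tilde\chi(a\phi+w)$ with $\|a\|_\A+\|w\|_{X^{s,b}}\leq2$. Set $q_k=\tilde\chi(a_k-a_{k-1})$. By the Abel summation formula \eqref{eq:abel} and Fourier inversion,
\[
\tilde\chi(a\phi+w)(t)=\frac1{2\pi}\int\e^{it\tau}\Big(\sum_k\widehat{q_k}(\tau)\,\phi^{\geq k}+\widehat{\tilde\chi w}(\tau)\Big)\dd\tau .
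\]
We have $\sum_k\|\widehat{q_k}\|_{L^1}\leq C\sum_k\|q_k\|_{H^1}\leq C\|a\|_\A$, and \eqref{eq:L1} controls the last term. So each input is a superposition, of total mass at most $C$, of functions $\e^{it\tau_j}y^j$ with $y^j$ admissible. In the same way, $v$ is such a superposition of functions $\e^{it\tau_0}y^0$ with $\|y^0\|_{h^{-s}}\leq1$.

For these elementary functions, the time integral produces $\widehat\chi(\tau-\Omega)$ with $\tau=\tau_0-\tau_1+\tau_2-\tau_3$. By the definitions of $S_{\vec K}$ and $Z$, the contribution is at most
\[
CS_{\vec K}\leq CZK^{2\delta}L_2^{-\eta}\leq CZK^{2\delta-\frac{\eta}{60}}=CZK^{-2\delta}.
\]
Taking $\eps=\delta$ in Cases 1--3, we obtain \eqref{eq:goal}, and hence \eqref{eq:N}.

\subsection{The quadratic term}
Let $M=\max(K_1,K_2)$. We test $\QQ^N_{K_1,K_2}(f)$ against a function in $H^b$, and use Lemma~\ref{lem:mod}, \eqref{eq:Y} and $|J_0(k,l)|\leq C(K_1K_2)^{1/2}$. This gives
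\[
\|\QQ^N_{K_1,K_2}(f)\|_{H^{-b}}\lesssim(K_1K_2)^\beta M^{\beta-\frac12+\delta}\leq M^{-2\delta}.
\]
The $L^2$ norm is trivially $\lesssim M^6$, and the same interpolation yields \eqref{eq:Q}.\qed

\appendix
\section{Two elementary computations}\label{app}

\subsection{Proof of Lemma~\ref{lem:gamma}}
(1) The function $2\sin(kr)/r$ is the Fourier transform of $\one_{[-k,k]}$. Hence
\[
\int_0^\infty\cos(jr)\frac{\sin(kr)\sin(lr)}{r^2}\dd r=\frac\pi4\big(\one_{[-k,k]}*\one_{[-l,l]}\big)(j).
\]
This is at most $\frac\pi2\min(k,l)$, and it vanishes for $|j|\geq k+l$. The integral over $(\pi,\infty)$ is a linear combination of the four integrals $\int_\pi^\infty\cos(qr)r^{-2}\dd r$ with $q=j\pm k\pm l$. Since $\sin(q\pi)=0$, two integrations by parts show that each of them is $O(\la q\ra^{-2})$. If $|j|\geq2(k+l)$, then $|q|\geq|j|/2$. Both bounds follow.

(2) By \eqref{eq:gJ} and (1), we have $|\gamma_{m_1m_2m_3m_4}|\leq Cm_4$, which suffices if $m_1<5m_2$. Otherwise $m_1\pm m_2\geq\frac45m_1\geq2(m_3+m_4)$, and (1) gives the bound $Cm_1^{-2}$.

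(3) The identity $\sin^2(nr)-\sin^2((n-1)r)=\sin(r)\sin((2n-1)r)$ shows that
\[
\gamma_{nnmm}-\gamma_{n-1,n-1,m,m}=\gamma_{1,2n-1,m,m},
\]
with $\gamma_{00mm}=0$. By (2) and the symmetry of $\gamma$, the right-hand side is $O(\min(1,m/n)^2)$. The diagonal correction $\one_{n=m}\gamma_{mmmm}=O(m)$ in $\rho_{nm}$ accounts for the other term.\qed

\subsection{Proof of \eqref{eq:duhamel}}
We use two classical facts. First, $\|\chi\int_0^tF\|_{H^b}\leq C\|F\|_{H^{b-1}}$ for $\frac12<b\leq1$ \cite[Lemma~2.1]{GTV97}. Second, multiplication by the indicator function of an interval is bounded on $H^r(\R)$ for $0\leq r<\frac12$, uniformly in the interval \cite{Str67}.

Take $r=1-b$, so that $b'<r<\frac12$. By H\"older's inequality and the Sobolev embedding, $\|\one_{[-S,S]}\psi\|_{L^2}\leq CS^r\|\psi\|_{H^r}$. Interpolating with the second fact gives $\|\one_{[-S,S]}\psi\|_{H^{b'}}\leq CS^{r-b'}\|\psi\|_{H^r}$. The dual of this bound, combined with the first fact, is \eqref{eq:duhamel}.\qed

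\end{document}
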